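\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\def\QED{\hfill \rule{7pt}{7pt}}

\begin{document}

\title{A short proof of the linear bound for\\ minimum degree partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of K\"uhn and Osthus, Ma and Wu showed that minimum degree linear in $k$ forces a vertex-partition $V(G)=S\cup T$ in which $G[S]$ has minimum degree at least $k$ and all vertices of $G$ have at least $k$ neighbors in $T$.
We give a short deterministic proof, which shows that minimum degree $20k$ suffices for every $k\geq 1$.
The proof makes an extremal choice of a fractional partition. Its only tool is that a homogeneous linear system with more unknowns than equations has a non-zero solution.
\end{abstract}

\section{Introduction}
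\noindent
Many problems in graph theory ask for a splitting of the vertex set that leaves each vertex with many neighbors on a prescribed side.
This note concerns one in which degrees inside the parts and across them are constrained together.

Each kind of constraint is well understood on its own.
In a maximum cut, at least half of the neighbors of any vertex lie on the opposite side, since otherwise moving that vertex would enlarge the cut. Hence
\begin{equation}\label{equ:cut}
\mbox{if $\delta(G)\geq 2d$, then $G$ has a spanning bipartite subgraph $H$ with $\delta(H)\geq d$.}
\end{equation}
As for degrees inside the parts, Thomassen \cite{T83} showed that a large enough minimum degree allows a partition into two sets, each inducing minimum degree at least $k$.
After an improvement by Hajnal \cite{Haj}, Stiebitz \cite{S96} reached the bound $2k+1$, which is optimal because of $K_{2k+1}$.

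No minimum degree guarantees that all vertices have neighbors in both parts.
K\"uhn and Osthus \cite{KO} saw this from the incidence graph between a large set and its $\ell$-element subsets: some $\ell$ elements fall in the same part, and the subset they form has no neighbor in the other part.
They proved, however, that one of the two crossing conditions can be kept.

\begin{thm}[K\"uhn--Osthus \cite{KO}]\label{Thm:KO}
There is a function $h(k)=O(k^2)$ such that every graph $G$ with $\delta(G)\geq h(k)$ has a partition $V(G)=S\cup T$ in which $\delta(G[S])\geq k$, $\delta(G[T])\geq k$, and each vertex of $S$ has at least $k$ neighbors in $T$.
\end{thm}

They asked whether $h$ can be linear, and Ma and Wu \cite{MW} proved that it can, with $h(k)=50k$ for all sufficiently large $k$.
Their proof extracts a nearly biregular structure using Ore's theorem on $f$-factors, and then analyzes a random subset of it in two regimes, using the Chernoff bound and Kleitman's lemma.
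Recently Zhou, Yan and Gao \cite{ZYG} obtained the analogue for connectivity in $641k$-connected graphs, by combining a partition lemma from \cite{KO}, a degeneracy ordering and the Moser--Tardos algorithm.

Here we give an elementary and self-contained proof of the theorem of Ma and Wu, with a smaller constant that is valid for all $k$.

\begin{thm}\label{Thm:main}
Let $k$ be a positive integer and let $G$ be a graph with $\delta(G)\geq 20k$.
Then $V(G)$ has a partition into non-empty sets $S$ and $T$ such that $\delta(G[S])\geq k$, $\delta(G[T])\geq k$, and each vertex of $S$ has at least $k$ neighbors in $T$.
\end{thm}

As in \cite{MW}, we look for a dense set whose complement contains $k$ neighbors of every vertex.
We find it by rounding a fractional solution with the method of Beck and Fiala \cite{BF}: as long as the constraints that still matter are fewer than the fractional variables, one more variable can be made integral.
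In their setting this count is guaranteed by a bound on the maximum degree, which we do not have.
The point of our proof is that no such bound is needed.
If the count fails, then the constraints and the variables themselves span a smaller dense subgraph, and we can start again from that subgraph.
Two related ideas also come from earlier work.
Rounding along a line without decreasing a multilinear objective is familiar from the pipage rounding of Ageev and Sviridenko \cite{AS}, and fractional partitions were rounded under average degree constraints in \cite{CLNWY,WW}.

All graphs are finite, simple and non-empty, and $\delta(G)$ is the minimum degree of $G$.
In a graph $H$, we write $N(v)$ for the neighborhood of a vertex $v$ and $e(W)$ for the number of edges with both ends in a set $W$.

\section{The proof}
\noindent
We first deduce Theorem~\ref{Thm:main} from a statement about bipartite graphs, Theorem~\ref{Thm:bip}, and then prove that statement.

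\subsection{Reduction to Theorem~\ref{Thm:bip}}
\noindent
Following \cite{MW}, call a set $A\subseteq V(H)$ {\it $k$-dominating} if it contains at least $k$ neighbors of each vertex of $H$, including the vertices of $A$.
Apart from the passage to a bipartite subgraph, the reduction below is the one used in \cite{MW}.

\begin{thm}\label{Thm:bip}
Let $k$ be a positive integer and let $H$ be a bipartite graph with $\delta(H)\geq 10k$.
Then there is a partition $V(H)=A\cup B$ such that $A$ is $k$-dominating and $e(B)>k|B|$.
\end{thm}

{\noindent \bf Proof of Theorem~\ref{Thm:main} (assuming Theorem~\ref{Thm:bip}).}
By \eqref{equ:cut}, $G$ has a spanning bipartite subgraph $H$ with $\delta(H)\geq 10k$. Let $A$ and $B$ be given by Theorem~\ref{Thm:bip}, and take a minimal set $S\subseteq B$ with $e(S)>k|S|$ in $H$.
Then $S$ is non-empty, and each of its vertices has more than $k$ neighbors in $S$, as otherwise deleting it would preserve the inequality.
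The set $T=V(G)\setminus S$ contains $A$, so every vertex, whether in $S$ or in $T$, has at least $k$ neighbors in $T$. \QED

\subsection{Proof of Theorem~\ref{Thm:bip}}
\noindent
Let $V_1$ and $V_2$ be the two sides of $H$, and let $V=V_1\cup V_2$.
We consider functions $f:V\to[0,1]$, thinking of $f(v)$ as the portion of $v$ placed in $B$.
A vertex is {\it settled} by $f$ if at least $k$ of its neighbors $u$ have $f(u)=0$.
We call $f$ {\it good} if
\begin{itemize}
\item[(i)] $\displaystyle \Phi(f):=\sum_{uv\in E(H)}f(u)f(v)-k\sum_{v\in V}f(v)>0$, and
\item[(ii)] every unsettled vertex $v$ satisfies $\displaystyle\sum_{u\in N(v)}\big(1-f(u)\big)\geq 5k$.
\end{itemize}
It suffices to find a good $f$ with values in $\{0,1\}$.
Indeed, $B=f^{-1}(1)$ then has $e(B)>k|B|$ by (i), and $A=f^{-1}(0)$ is $k$-dominating by (ii).

\medskip

{\noindent \bf Claim 1.} If $W\subseteq V$ and $e(W)>2k|W|$, then the function $f_W$ that equals $1/2$ on $W$ and $0$ elsewhere is good.

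\medskip

{\noindent \bf Proof of Claim 1.}
We have $\Phi(f_W)=e(W)/4-k|W|/2>0$. Each sum in (ii) has at least $10k$ terms, all at least $1/2$. \QED

\medskip

Since $e(V)\geq 5k|V|$, good functions exist. Among them, choose $f$ to minimize the positive integer
$$\mu(f):=2^{|F_1|}+2^{|F_2|},\qquad\mbox{where } F_i=\{v\in V_i: 0<f(v)<1\}.$$
The next claim finishes the proof.

\medskip

{\noindent \bf Claim 2.} $F_1=F_2=\emptyset$.

\medskip

{\noindent \bf Proof of Claim 2.}
Suppose otherwise, say $F_1\neq\emptyset$, and let $Z$ be the set of unsettled vertices in $V_2$.
In each of two cases we find a good function with a smaller value of $\mu$.

\medskip

{\noindent \bf Case I.} $|Z|<|F_1|$.

\medskip

There are more unknowns than equations, so some non-zero $g:V\to\mathbb{R}$ vanishing outside $F_1$ satisfies
$$\sum_{u\in N(z)}g(u)=0\qquad\mbox{for all } z\in Z.$$
No edge has both ends in $F_1$, so $\Phi(f+tg)$ is an affine function of $t$. Replacing $g$ by $-g$ if necessary, we may assume that it is non-decreasing.
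Increase $t$ from $0$ until $f'=f+tg$ first takes the value $0$ or $1$ at a vertex of $F_1$.
Then $f'$ maps $V$ to $[0,1]$, satisfies (i), and has $\mu(f')<\mu(f)$.
As values change only on $F_1$, settled vertices remain settled.
Any other vertex lies in $Z$ or in $V_1$, and its sum in (ii) is unchanged: in $Z$ by the choice of $g$, and in $V_1$ because it has no neighbor in $F_1$.
So $f'$ is good, a contradiction.

\medskip

{\noindent \bf Case II.} $|Z|\geq |F_1|$.

\medskip

For each $z\in Z$, the neighbors of $z$ outside $F_1$ contribute at most $k-1$ to its sum in (ii), and each neighbor in $F_1$ contributes less than $1$.
Thus $z$ has at least $4k+2$ neighbors in $F_1$. In particular, $s:=|F_1|-1$ is positive.
Take any $X\subseteq F_1$ and $Y\subseteq Z$ with $|X|=|Y|=s$, and let $W=X\cup Y$.
Since $X$ omits just one vertex of $F_1$,
$$e(W)\geq (4k+1)s>2k|W|.$$
By Claim~1, $f_W$ is good. But $\mu(f_W)=2^s+2^s=2^{|F_1|}<\mu(f)$, again a contradiction.
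This proves Claim~2, and with it Theorem~\ref{Thm:bip}. \QED

\end{document}
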